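\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\dPI}{(dP_{\mathrm I})}
\newcommand{\dPII}{(dP_{\mathrm{II}})}

\title{A short classification of Gorenstein stable Godeaux surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J10, 14J25, 14J29}
\keywords{stable surface, Godeaux surface, fundamental group}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Franciosi, Pardini and Rollenske
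describing the non-classical Gorenstein stable Godeaux surfaces and their
fundamental groups. The statement is corrected in two places and sharpened
in a third.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Godeaux surface is a surface of general type with $K_X^2=1$ and
$p_g(X)=q(X)=0$. In the classical case, where the singularities are
canonical, Miyaoka and Reid showed that its algebraic fundamental group is
cyclic of order at most $5$ \cite{Miy76,Rei78}. Franciosi, Pardini and
Rollenske \cite{FPR18} classified the \emph{non-classical} Gorenstein stable
Godeaux surfaces, those with some non-canonical singularity, and determined
their fundamental groups.

This note gives a simpler proof. The result is displayed in
Table~\ref{tab:list} and stated as Theorem~\ref{thm:main}. The names of the
cases follow \cite{FPR18}.

\begin{table}[ht]
\caption{The non-classical surfaces. All the groups are cyclic.}
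\label{tab:list}
\begin{tabular}{cllll}
\toprule
 & normal & \multicolumn{3}{c}{non-normal, with normalisation}\\
$|\pi_1(X)|$ & (\S\ref{sec:normal}) & $\PP^2$ (\S\ref{sec:P})
 & $S^2E$ (\S\ref{sec:E}) & del Pezzo (\S\ref{sec:dP})\\
\midrule
$5$ & $(R)$ & $X_{1.5}$ & $(E_5)$ & \\
$4$ & $(R)$, $(B_1)$ & $(P_1)$ & $(E_4)$ & \\
$3$ & $(B_2)$ & $(P_3)$ & $(E_3)$ & $\dPII$\\
$2$ & & & $(E_2)$ & \\
$1$ & & $(P_2)$ & $(E_1)$ & $\dPI$\\
\bottomrule
\end{tabular}
\end{table}

The table differs from the one in \cite{FPR18}, which we always quote in its
arXiv version, in three respects.
\begin{itemize}
\item The family $\dPII$ is missing there.
\item A surface of type $(E_m)$ has fundamental group $\ZZ/m$ even when its
conductor is reducible. There it is said to be simply connected.
\item Type $(R)$ does not occur with a group of order $3$.
\end{itemize}
The first two are corrections, and are discussed in
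Remark~\ref{rem:corrections}.

The simplifications are the following. In case $(R)$, one numerical identity
and a cross-ratio replace the study of the canonical map of the universal
cover. In case $(B)$, one lattice gives both the classification and the group.
For rational normalisations, both are read off from a graph with at most six
vertices, so no cell decompositions are needed. In case $(E_m)$, the order of
the group is an intersection number on a Jacobian, and there are no subcases.

The proof in \cite{FPR18} also rests on three earlier classifications: of log
canonical pairs of volume one \cite{FPR15a}, of planes glued along four lines
\cite{FPR15b}, and of bi-tri-elliptic curves \cite{FPR16}. We use none of
them. Our inputs are standard surface theory, Koll\'ar's glueing theorem and
the structure theorem for triple covers.

\subsection*{Attribution}
The constructions, except for $\dPII$, are due to Franciosi, Pardini and
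Rollenske \cite{FPR15a,FPR15b,FPR16,FPR18,Rol16}. From \cite{FPR18} we also
take the Albanese argument in Proposition~\ref{prop:normal}, the idea of
splitting the exceptional curve on an \'etale cover, and the use of triple
covers in Proposition~\ref{prop:E}. Formula \eqref{eq:chi} is a variant of
\cite[Lem.~3.5]{FPR15a}. Proposition~\ref{prop:pairs} is contained in that
paper, and is reproved here by the usual method of adjunction theory.
Lemma~\ref{lem:presentation} is modelled on the cycle relations in
Poincar\'e's polyhedron theorem and on the dual complex of a normal crossing
variety; compare \cite[Lem.~26]{KX16} and \cite{Bro19,Sou19}.

\subsection*{Notation}
We work over $\CC$, write $\chi(Y)=\chi(\OO_Y)$, and denote numerical
equivalence by $\equiv$. Throughout, $X$ is a non-classical Gorenstein stable
Godeaux surface. In particular $X$ is semi-log-canonical and $K_X$ is ample
and Cartier. Since $K_X^2=1$, the surface is irreducible.

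Let $\bar X$ be the normalisation, $\bar D\subset\bar X$ the conductor and
$S\to\bar X$ the minimal resolution. Write the pull-back of $K_X$ to $S$ as
\[ L=K_S+\Delta, \]
where $\Delta$ pushes forward to $\bar D$. The divisor $\Delta$ has integer
coefficients because $K_X$ is Cartier, and is effective because the resolution
is minimal. It is reduced and nodal because $(S,\Delta)$ is log canonical, and
non-zero because $X$ is non-classical. The divisor $L$ is nef, $L^2=1$, and by
minimality
\begin{equation}\label{eq:min}
LZ\ge1\quad\text{for every $(-1)$-curve } Z\subset S.
\end{equation}

\section{Normal stable Godeaux surfaces}\label{sec:normal}

\subsection{The possible cases}

\begin{prop}\label{prop:normal}
If $X$ is normal, then $q(S)=1$ and $\Delta$ is a smooth elliptic curve which
dominates the Albanese curve $B$ of $S$. One of the following holds.
\begin{itemize}
\item[$(R)$] $S$ is ruled over $B$.
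\item[$(B)$] $S$ is the blow-up of a bi-elliptic surface $S_0$ at one point.
The image $C\subset S_0$ of $\Delta$ has a double point there, and $C^2=2$.
\end{itemize}
\end{prop}

\begin{proof}
The curve $\Delta$ is contracted in $X$, so $LK_S=1$ and
$\omega_\Delta=L|_\Delta$ is trivial. Hence each connected component of
$\Delta$ is an elliptic curve or a cycle of rational curves.

Since $h^0(K_S+\Delta)=p_g(X)=0$, we have $p_g(S)=0$, and
$H^0(\omega_\Delta)\to H^1(K_S)$ is injective. Dually,
$H^1(\OO_S)\to H^1(\OO_\Delta)$ is surjective. So $q(S)>0$, the Albanese map
is a fibration over a curve $B$ of genus $q(S)$ \cite[V.15, V.18]{Bea96}, and
$H^1(\OO_B)\to H^1(\OO_\Delta)$ is surjective. Thus every connected component
of $\Delta$ dominates $B$. It follows in turn that these components are
elliptic, that $g(B)=1$, and that there is only one component.

Suppose that $S$ is not ruled. Let $S_0$ be its minimal model and $C$ the
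image of $\Delta$. A minimal non-ruled surface with $p_g=0$ and $q=1$ is a
free quotient of a product $B_1\times B_2$ with $g(B_1)=1$ and $g(B_2)\ge1$
\cite[VI.13]{Bea96}. The components of the preimage of $C$ have geometric
genus $1$. If $g(B_2)\ge2$, then this preimage and the canonical divisor are
both sums of fibres over $B_2$, so $(K_{S_0}+C)^2=0$. But $K_{S_0}+C$ is the
push-forward of $L$, so its square is at least $1$. Hence $S_0$ is
bi-elliptic.

Now $K_S\equiv E_1+\dots+E_n$, where the $E_i$ are the total transforms of the
exceptional curves of the blow-ups. Each $E_i$ contains a $(-1)$-curve, so
$LK_S=1$ and \eqref{eq:min} give $n=1$ and $LE_1=1$. Therefore $\Delta E_1=2$,
$\Delta^2=(L-K_S)^2=-2$ and $C^2=2$.
\end{proof}

\begin{exam}\label{ex:B}
Choose one of the following sets of data.
\begin{itemize}
\item[$(B_1)$] $\zeta=-1$, any elliptic curve $E$, and a basis $t_1,t_2$ of
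$E[2]$.
\item[$(B_2)$] $\zeta=e^{2\pi i/3}$, $E=\CC/\ZZ[\zeta]$, and a basis $t_1,t_2$
of $E[3]$ with $t_1=(1-\zeta)/3$.
\end{itemize}
Let $S_0$ be the quotient of $E\times E$ by the freely acting group generated
by
\[ e_1(x,y)=(x+t_1,y+t_1),\qquad e_2(x,y)=(x+t_2,\zeta y), \]
and let $C$ be the image of the diagonal. The preimage of $C$ consists of two
curves meeting in four points, respectively three curves meeting pairwise in
three points. So $C$ is ample, $C^2=2$ and $p_a(C)=2$. Having geometric genus
$1$, the curve $C$ has one double point.

Blow up this point and let $\Delta$ be the strict transform of $C$. Then
$K_S+\Delta\equiv E_1+\Delta$ has square $1$, is trivial on $\Delta$, and is
positive on all other curves. Contracting $\Delta$ gives a Gorenstein stable
surface with $K^2=\chi=1$.
\end{exam}

\begin{prop}\label{prop:B}
Every surface of type $(B)$ is of type $(B_1)$ or $(B_2)$.
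\end{prop}

\begin{proof}
Let $A=\CC^2/\Pi$ be the canonical cover of $S_0$. Then
$S_0=A/\langle g\rangle$, where $g(x,y)=(x+t,\zeta y)$ generates a free action
of $\ZZ/r$, with $r\ge2$ and $\zeta$ a primitive $r$-th root of unity. Since
$g$ has order $r$ and no fixed point on $A$,
\begin{equation}\label{eq:free}
(rt,0)\in\Pi,\quad\text{and $t$ is not the first coordinate of an element of }
\Pi.
\end{equation}

A component $\Gamma\subset A$ of the preimage of $C$ has geometric genus $1$,
so it is the image of an affine line. This line is not parallel to an axis,
since otherwise all the $g^i\Gamma$ would be parallel and $C^2=0$. After
translating $x$ and rescaling $y$, the line is the diagonal. The $r$ curves
$g^i\Gamma$ then have distinct slopes $\zeta^i$, so any two of them meet. From
\[ 2=C^2=\sum_{i=1}^{r-1}\Gamma\cdot g^i\Gamma \]
we get $(r,\Gamma\cdot g\Gamma)=(2,2)$ or $(3,1)$.

Put $\Lambda=\{\lambda\in\CC:(\lambda,\lambda)\in\Pi\}$. The lattices of
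$\Gamma$ and $g\Gamma$ span the sublattice
$\Pi_0=\Lambda\cdot(1,1)+\Lambda\cdot(1,\zeta)$, whose index in $\Pi$ is
$\Gamma\cdot g\Gamma$. By \eqref{eq:free}, $t\notin\Lambda$.

If $r=2$, then $\Pi_0=\{(u,v)\in\Lambda^2:u-v\in2\Lambda\}$ does not contain
$(2t,0)$. So this vector generates $\Pi/\Pi_0\cong\ZZ/2$, and
$(4t,0)\in\Pi_0$ gives $2t\in\Lambda$. Put $\Lambda'=2\Lambda+2t\ZZ$.

If $r=3$, then $\Pi_0=\Pi$. For $\lambda\in\Lambda$ this lattice contains
\[ (\lambda,\zeta^2\lambda)=-\zeta\lambda\,(1,1)-\zeta^2\lambda\,(1,\zeta), \]
so $\zeta\Lambda=\Lambda$. Put $\Lambda'=(1-\zeta)\Lambda$, and rescale both
coordinates so that $\Lambda'=\ZZ[\zeta]$. Then
$\Lambda=\frac{1-\zeta}{3}\ZZ[\zeta]$.

In both cases $[\Lambda:\Lambda']=r$ and
\begin{equation}\label{eq:Pi}
\Pi=\Pi_0+\ZZ(rt,0)=\{(u,v)\in\Lambda^2:u-v\in\Lambda'\}.
\end{equation}
This is Example~\ref{ex:B} with $E=\CC/\Lambda'$, with $t_1$ a generator of
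$\Lambda/\Lambda'$, and with $t_2=t$.
\end{proof}

\subsection{Fundamental groups}

\begin{thm}\label{thm:normal}
The group $\pi_1(X)$ is $\ZZ/4$ in case $(B_1)$ and $\ZZ/3$ in case $(B_2)$.
In case $(R)$, either $\pi_1(X)\cong\ZZ/4$ and $\Delta^2=-4$, or
$\pi_1(X)\cong\ZZ/5$ and $\Delta^2=-3$.
\end{thm}

\begin{proof}
The map $S\to X$ contracts $\Delta$ and some trees of $(-2)$-curves. By van
Kampen's theorem, $\pi_1(X)$ is the quotient of $\pi_1(S)$ by the normal
closure of the image of $\pi_1(\Delta)$.

In case $(B)$, the group $\pi_1(S)$ is generated by $\Pi$ and the affine map
$g$. As $\Gamma\to C$ is the normalisation, the image of $\pi_1(\Delta)$ is
$\Lambda\cdot(1,1)$, whose normal closure is $\Pi_0$. The quotient has order
$r[\Pi:\Pi_0]$, which is $4$ for $r=2$ and $3$ for $r=3$. It is generated by
$g$, by \eqref{eq:Pi}.

In case $(R)$ we have $\pi_1(S)=\pi_1(B)$, so $\pi_1(X)$ is the Galois group
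$G$ of the \'etale cover $\Delta\to B$. Its order is $d=\Delta F$, where $F$
is a fibre of the ruling. Note that $d-2=LF>0$.

\smallskip
\noindent\textbf{Step 1.} \emph{The pair $(d,\Delta^2)$ is $(4,-4)$, $(5,-3)$
or $(7,-2)$.}

Blow $S$ down to a $\PP^1$-bundle $S_0$ over $B$, and let $E_1,\dots,E_n$ be
the total transforms of the exceptional curves. Put $l_i=LE_i$ and
$l_i'=L(F-E_i)$, so that $l_i+l_i'=d-2$. Both $E_i$ and $F-E_i$ are
represented by effective divisors of canonical degree $-1$ in a singular
fibre. Such a divisor contains a $(-1)$-curve, so $l_i,l_i'\ge1$ by
\eqref{eq:min}.

Since $K_{S_0}^2=F^2=0$ and $K_{S_0}F=-2$, every class $M$ on $S_0$ satisfies
$M^2=-(MF)(MK_{S_0})$. For the push-forward of $L$ this reads
$1+\sum l_i^2=(d-2)(\sum l_i-1)$, that is,
\[ \sum_{i=1}^n l_il_i'=d-1. \]
Hence $n\ge1$ and $d\ge4$, and each summand is at least $d-3$. If $n\ge2$,
then $d\le5$ and $(d,n)=(4,3)$ or $(5,2)$. If $n=1$, then
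$(l_1-1)(l_1'-1)=2$, so $\{l_1,l_1'\}=\{2,3\}$ and $d=7$. Finally,
$\Delta^2=(L-K_S)^2=-1-n$.

\smallskip
\noindent\textbf{Step 2.} \emph{The group $G$ is neither $\ZZ/7$ nor
$(\ZZ/2)^2$.}

For $d=4$ all the $l_i$ equal $1$. For $d=7$ the only singular fibre consists
of two $(-1)$-curves, and we contract the one with $l_1=2$. The image
$C\subset S_0$ of $\Delta$ has $C^2=\Delta^2+\sum(l_i+1)^2$, which is $8$ for
$d=4$ and $7$ for $d=7$. It has multiplicity $l_1+1$ at the centre of the
first blow-up.

After the base change $\Delta\to B$, the curve $C$ splits into $d$ sections
$\Gamma_1,\dots,\Gamma_d$, which $G$ permutes simply transitively. There is a
point $P$ lying on exactly $l_1+1$ of them, say the first $l_1+1$. The numbers
$\Gamma_i^2$ agree and $(\Gamma_i-\Gamma_j)^2=0$, so
$\Gamma_i\Gamma_j=C^2/d$ for all $i,j$. Let $Z_{ij}$ be the intersection
divisor of $\Gamma_i$ and $\Gamma_j$, projected to the base $\Delta$. The
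cross-ratio of $\Gamma_1,\dots,\Gamma_4$ is a rational function $f$ on
$\Delta$ with
\[ \operatorname{div}f=Z_{12}+Z_{34}-Z_{13}-Z_{24}. \]

If $d=7$, then each $Z_{ij}$ is a single point and $Z_{12}=Z_{13}$. An
elliptic curve has no function of degree one, so $Z_{24}=Z_{34}$. Thus
$\Gamma_4$ passes through the only common point $P$ of $\Gamma_2$ and
$\Gamma_3$, a contradiction.

If $G=(\ZZ/2)^2$, then $\deg f\le4$. The function $f$ vanishes at the image of
$P$, so it is not constant. The group $G$ permutes the four sections by double
transpositions, and these preserve the cross-ratio. So $f$ descends to a
function of degree one on $B$, again a contradiction.
\end{proof}

\section{Non-normal stable Godeaux surfaces}

\subsection{Normalisation and the glueing graph}

We use Koll\'ar's glueing theorem \cite[Thm.~5.13]{Kol13} in its Gorenstein
form \cite[\S3.1]{FPR15a}. Let $(\bar X,\bar D)$ be a log canonical pair with
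$\bar D\ne0$ reduced and $K_{\bar X}+\bar D$ ample and Cartier. Then $\bar D$
is nodal and $\omega_{\bar D}=(K_{\bar X}+\bar D)|_{\bar D}$. Let
$\nu\colon\bar D^\nu\to\bar D$ be the normalisation, and call the preimages of
the nodes \emph{marked points}.

The theorem says that non-normal Gorenstein stable surfaces correspond
bijectively to triples $(\bar X,\bar D,\tau)$, where $\tau$ is an involution
of $\bar D^\nu$ which preserves the set of marked points and has finitely many
fixed points, none of them marked. The surface $X$ and its non-normal locus
$D$ are the push-outs obtained from $\bar X$ and $\bar D$ by identifying
$\nu(x)$ with $\nu(\tau x)$. One has
\[ D^\nu=\bar D^\nu/\tau,\qquad K_X^2=(K_{\bar X}+\bar D)^2,\qquad
   \chi(X)=\chi(\bar X)-\chi(\bar D)+\chi(D). \]

The \emph{glueing graph} has the nodes of $\bar D$ as vertices. Each pair
$\{x,\tau x\}$ of marked points gives an edge joining $\nu(x)$ and
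$\nu(\tau x)$. Every vertex has valence two, so the graph is a disjoint union
of cycles, say $c$ of them. If there are $n$ nodes, then $D$ arises from
$D^\nu$ by identifying $n$ points in $c$ groups. Hence
$\chi(\bar D)=\chi(\bar D^\nu)-n$ and $\chi(D)=\chi(D^\nu)-n+c$, so
\begin{equation}\label{eq:chi}
\chi(X)=\chi(\bar X)+c-s,\qquad\text{where } s=\chi(\bar D^\nu)-\chi(D^\nu).
\end{equation}
A pair of components of genus $\gamma$ exchanged by $\tau$ contributes
$1-\gamma$ to $s$. An invariant component $C$ contributes $g(C/\tau)-g(C)$.

\begin{lem}\label{lem:pair}
If $\chi(\bar X)=1$, then $\tau$ exchanges two rational components.
\end{lem}

\begin{proof}
Otherwise $c=s\le0$, so $c=s=0$ and $\bar D$ is smooth. As $\omega_{\bar D}$
is ample, every component has genus at least $2$. But then $s<0$.
\end{proof}

Recall that the symmetric square $S^2E$ of an elliptic curve is $\PP(\EE)$,
where $\EE$ is any indecomposable bundle of rank $2$ and degree $1$. If $L$ is
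the tautological class and $F$ is a fibre, then $aL+bF$ is ample exactly when
$a>0$ and $a+2b>0$ \cite[V.2.21]{Har77}.

\begin{prop}\label{prop:pairs}
If $X$ is not normal, then one of the following holds.
\begin{itemize}
\item[$(P)$] $\bar X=\PP^2$ and $\bar D$ is a quartic.
\item[$(E_+)$] $\bar X=S^2E$ and $\bar D\equiv3L-F$.
\item[$(dP)$] $\bar X$ is a del Pezzo surface of degree $1$ with at most
canonical singularities, and $\bar D\in|-2K_{\bar X}|$.
\end{itemize}
\end{prop}

\begin{proof}
The number $L\Delta=\deg\omega_{\bar D}$ is positive and even, so
$(K_S+L)L=2-L\Delta\le0$. If $K_S+L$ is nef, the index theorem gives
$K_S+L\equiv0$. Then $-K_S$ is nef and big, so $S$ is rational and $L=-K_S$.
This is case $(dP)$.

Otherwise, since $L$ is nef, the cone theorem gives a $K_S$-negative extremal
ray on which $K_S+L$ is negative. By \eqref{eq:min} this ray is not spanned by
a $(-1)$-curve. So either $S=\PP^2$, which is case $(P)$, or $S$ is a
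$\PP^1$-bundle over a curve $E$ whose fibre satisfies $0<LF<2$
\cite[Thms.~1.24, 1.28]{KM98}. In the second case $S=\PP(\EE)$ with
$L=\OO(1)$ and $\deg\EE=L^2=1$. Then $K_S\equiv-2L+(2g(E)-1)F$, and
$(K_S+L)L\le0$ gives $g(E)\le1$. If $\EE$ is indecomposable, then $g(E)=1$ and
we are in case $(E_+)$.

If $\EE$ decomposes, then its summand of smaller degree $k$ gives a section
$\Sigma$ with
\begin{equation}\label{eq:section}
L\Sigma=k\le0,\qquad\Sigma^2=2k-1.
\end{equation}
As $L$ is nef, $k=0$, and so $g(E)=1$ by \eqref{eq:min}. Thus $\bar X$ is the
contraction of the elliptic curve $\Sigma$, and $\chi(\bar X)=1$. From
$\Delta\Sigma=\Sigma^2=-1$ we see that $\Sigma$ is a connected component of
$\Delta$. So $\bar D\cong\Delta-\Sigma$ contains no fibre, hence no rational
curve. This contradicts Lemma~\ref{lem:pair}.
\end{proof}

In each of these three cases we now find the glueings with $\chi(X)=1$.

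\subsection{Case $(P)$}\label{sec:P}

Let $Q_1,\dots,Q_4\in\PP^2$ be in general position, let $\ell_{ij}$ be the
line $Q_iQ_j$, and let $C$ be a conic through the four points, possibly
reducible. We identify a permutation of the $Q_i$ with the projectivity which
induces it. A double transposition preserves the three singular conics of the
pencil through the $Q_i$, and therefore preserves $C$.

Put $R=\ell_{13}\cap\ell_{24}$ and $V=\ell_{12}\cap\ell_{34}$. We consider the
following glueings.
\begin{itemize}
\item[$(P_1)$] $\bar D=C+\sigma C$, where $\sigma=(1234)$ and $\sigma C\ne C$.
The involution maps $C$ to $\sigma C$ by $\sigma$.
\item[$(P_2)$] $\bar D=C+\ell_{13}+\ell_{24}$, where
$C\ne\ell_{13}+\ell_{24}$. The involution acts on $C$ by $(13)(24)$, and maps
$\ell_{13}$ to $\ell_{24}$ by
\begin{equation}\label{eq:twist}
Q_3\mapsto R\mapsto Q_2,\qquad Q_1\mapsto Q_4.
\end{equation}
\item[$(P_3)$] As in $(P_2)$, but $\tau$ acts on $C$ by $(12)(34)$, and
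moreover $C\ne\ell_{12}+\ell_{34}$.
\item[$X_{1.5}$] As in $(P_2)$, but $C=\ell_{12}+\ell_{34}$, and $\tau$ maps
$\ell_{12}$ to $\ell_{34}$ by $Q_1\mapsto V\mapsto Q_4$, $Q_2\mapsto Q_3$.
\end{itemize}

\begin{prop}\label{prop:P}
These are exactly the glueings with $\chi(X)=1$ in case $(P)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:pair} we may assume that two rational components are
exchanged. They have equally many marked points, hence the same degree,
because $\omega_{\bar D}=\OO_{\bar D}(1)$. So they are conics or lines. Then
all components are rational, and $s$ is the number of exchanged pairs. By
\eqref{eq:chi} we must solve $c=s$.

Suppose that two smooth conics are exchanged. The isomorphism between them
extends to a projectivity, which permutes the four nodes. We have $c=1$ if and
only if this permutation is a $4$-cycle. This gives $(P_1)$ with $C$ smooth.

Otherwise $\bar D$ is the union of two $\tau$-invariant conics meeting in
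$Q_1,\dots,Q_4$, at least one of them a pair of lines. A line has three marked
points, so it is never invariant. Thus $s$ is the number of line pairs among
the two conics. Call a line pair \emph{twisted} if $\tau$ does not exchange
the two branches at its singular point. Up to numbering, a twisted pair is
glued as in \eqref{eq:twist}.

In the glueing graph, each of the two conics joins the $Q_i$ in two pairs; we
call this its \emph{matching}. A twisted pair does so through its singular
point: the matching of \eqref{eq:twist} is $\{14,23\}$. On a smooth conic or
an untwisted pair, $\tau$ is the double transposition given by the matching,
since the two agree at three points of each component. An untwisted pair also
contributes a loop at its singular point.

Two matchings form one cycle if they differ, and two cycles if they agree. So,
if $t$ conics are twisted, then $c=s-t+1$ or $c=s-t+2$ respectively. Hence
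$c=s$ holds in exactly two situations. In both we may assume that one conic is
$\ell_{13}+\ell_{24}$, glued by \eqref{eq:twist}, and we call the other $C$.
\begin{itemize}
\item $t=1$ and the matchings differ. Then $\tau$ acts on $C$ by $(13)(24)$ or
$(12)(34)$, and preserves no line of $C$. This gives $(P_2)$ and $(P_3)$. The
cycles have length $5$, or lengths $5$ and $1$.
\item $t=2$ and the matchings agree. Matched points lie on different lines of
$C$, so $C=\ell_{12}+\ell_{34}$. If $V$ lies between $Q_1$ and $Q_4$ in the
graph, we get $X_{1.5}$, with two cycles of length $3$. If $V$ lies between
$Q_2$ and $Q_3$, we get one further surface, with cycles of lengths $4$ and
$2$.
\end{itemize}
The glueing $(P_1)$ with $C$ reducible has $s=2$ and two cycles, of lengths
$4$ and $2$. It is therefore this last surface.
\end{proof}

\subsection{Case $(E_+)$}\label{sec:E}

A \emph{bi-tri-elliptic configuration} is a stable curve $\bar D$ of genus $2$
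together with finite maps $p_2\colon\bar D\to D$ and $p_3\colon\bar D\to E$,
of degrees $2$ and $3$, onto smooth curves of genus $1$.

Such a curve has no rational component. It is not irreducible with one node,
because the two preimages of the node would differ by a non-zero point killed
by both $2$ and $3$. So $\bar D$ is smooth, or consists of two elliptic curves
meeting once. It therefore embeds in its Jacobian $J$ as a divisor $\Theta$
with $\Theta^2=2$, and $H:=H_1(\bar D,\ZZ)=H_1(J,\ZZ)$.

Each $p_k$ is surjective on fundamental groups. Otherwise it would lift to a
non-trivial covering of its target, and the lift would have degree one because
$k$ is prime. So the kernel of the induced map on $J$ is connected. It is an
elliptic curve $F_k$ with
\[ \Theta F_k=k,\qquad H_1(F_k,\ZZ)=\ker p_{k*}\subset H. \]
The \emph{twisting number} is $m=F_2F_3=\deg(F_3\to D)$, as in
\cite{FPR16,FPR18}.

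\begin{prop}\label{prop:E}
The glueings with $\chi(X)=1$ in case $(E_+)$ correspond bijectively, up to
isomorphism, to bi-tri-elliptic configurations. The twisting number satisfies
$1\le m\le5$.
\end{prop}

We then say that $X$ is of \emph{type $(E_m)$}.

\begin{proof}
The curve $\bar D\equiv3L-F$ is ample and $L\bar D=2$, so it is connected and
stable of genus $2$. The nef class $2L-F$ has degree $1$ on $\bar D$ and
degree $2$ on $F$, so $\bar D$ contains no fibre. Thus $\bar D\to E$ is finite
of degree $3$. Having no rational component, $\bar D$ has at most one node,
and $\tau$ exchanges its two preimages. Hence $D$ is smooth and $\bar D\to D$
is a double cover. As $\chi(X)=1+\chi(D)$, we have $\chi(X)=1$ exactly when
$D$ is elliptic.

Conversely, take a configuration. A flat triple cover with Gorenstein fibres
embeds as a trisection in a unique $\PP^1$-bundle, namely $\PP(\EE)$ with
$\EE^\vee=p_{3*}\OO_{\bar D}/\OO_E$, and its class is
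$\OO(3)\otimes\det\EE^{-1}$ (\cite[Thm.~1.3]{CE96}, \cite{Mir85}). Here
$\deg\EE=-\chi(\bar D)=1$, so $\bar D\equiv3L-F$. If $\EE$ decomposed, the
section in \eqref{eq:section} would satisfy $\bar D\Sigma=3k-1<0$ and
$(\bar D-\Sigma)\Sigma=k\le0$. It would then be a connected component of
$\bar D$, which is impossible. So $\PP(\EE)=S^2E$, and $K+\bar D\equiv L$ is
ample. The covering involution of $p_2$ exchanges the components if $\bar D$
is reducible, so it fixes no marked point. Glueing by it inverts the first
construction.

Since $F_2\ne F_3$, we have $m\ge1$. The class $W=6\Theta-3F_2-2F_3$ satisfies
$W\Theta=0$ and $W^2=12(m-6)$. It is non-zero in
$H_2(J,\ZZ)=\bigwedge^2H$, because modulo $2$ it is the primitive class
$[F_2]$. So $m<6$ by the index theorem.
\end{proof}

\begin{exam}\label{ex:reducible}
For $1\le m\le5$, let $\psi$ be a root of $\psi^2-(3-m)\psi+2=0$, and put
$E=\CC/\ZZ[\psi]$. On $\bar D=E\cup_0E$ take
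$p_2=\mathrm{id}\cup\mathrm{id}$ and $p_3=\mathrm{id}\cup\psi$. Then
$F_2\cap F_3\cong\ker(\psi-1)$ has order $|\psi-1|^2=m$.

Each $m$ also occurs with $\bar D$ smooth. Indeed, keeping $[F_2]$ and $[F_3]$
of type $(1,1)$ imposes two equations on the three-dimensional Siegel space.
The reducible configurations have complex multiplication, so they account for
only countably many of the solutions.
\end{exam}

\subsection{Case $(dP)$}\label{sec:dP}

We consider two glueings. In both, $\bar D=C_1+C_2$ and $\tau$ exchanges the
components.
\begin{itemize}
\item[$\dPI$] The $C_i$ are anticanonical curves with nodes $N_i$, meeting at
the base point $P$ of $|-K_{\bar X}|$. The involution does not exchange the
two branches at $P$.
\item[$\dPII$] The $C_i$ are smooth rational curves meeting in three points
$P_1,P_2,P_3$. The map $\tau\colon C_1\to C_2$ permutes these points
cyclically.
\end{itemize}

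Both exist on a general del Pezzo surface of degree $1$. The first is the
construction studied in \cite{Rol16}. For the second, take a $(-1)$-curve and
its image under the Bertini involution. In coordinates,
\begin{equation}\label{eq:dPII}
\bar X=\{z^2=y^3+f_2y^2+f_4y+f_3^2\}\subset\PP(1,1,2,3),\qquad
C_{1},C_2=\{y=0,\ z=\pm f_3\},
\end{equation}
where $f_i$ is a general binary form of degree $i$.

\begin{prop}\label{prop:dP}
These are exactly the glueings with $\chi(X)=1$ in case $(dP)$.
\end{prop}

\begin{proof}
We have $\deg\omega_{\bar D}=2$. So by Lemma~\ref{lem:pair} we may assume that
$\bar D=C_1+C_2$, where the $C_i$ are rational, are exchanged by $\tau$, and
have three marked points each. Then $s=1$, and we must solve $c=1$.

The system $|-2K_{\bar X}|$ makes $\bar X$ a double cover of a quadric cone
\cite[\S8.3]{Dol12}, and $\bar D$ is the preimage of a plane section. If the
plane contains the vertex, then the $C_i$ are anticanonical. They have
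arithmetic genus $1$, hence one node each. In this case $c=1$ if and only if
the graph has no loop at $P$, which gives $\dPI$.

Otherwise the section is a smooth conic, and each $C_i$ maps isomorphically
onto it. So the three nodes of $\bar D$ are the points of $C_1\cap C_2$, and
$c$ is the number of cycles of the permutation which $\tau$ induces on them.
This gives $\dPII$.
\end{proof}

\subsection{Fundamental groups}

\begin{lem}\label{lem:presentation}
Suppose that $\bar X$ is simply connected and that all components of $\bar D$
are rational. Then $\pi_1(X)$ has one generator $g_C$ for each component $C$
of $\bar D^\nu$, subject to the following relations.
\begin{enumerate}
\item $g_Cg_{\tau C}=1$ for every $C$.
\item $g_C=1$ if $\tau C=C$.
\item The product of the labels along each cycle of the glueing graph is $1$.
Here the edge from $\nu(x)$ to $\nu(\tau x)$, for $x\in C$, has label $g_C$.
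\end{enumerate}
\end{lem}

\begin{proof}
A covering space of $X$ pulls back to a product $\bar X\times\Phi$. It is
recovered from this product by identifications
$(\nu(x),\phi)\sim(\nu(\tau x),\phi g_x)$ for $x\in\bar D^\nu$, where $g_x$ is
a permutation of $\Phi$. By continuity, $g_x$ depends only on the component
containing $x$.

Conversely, choose a permutation $g_C$ for each component and make these
identifications. No two points of one fibre $\{p\}\times\Phi$ become
identified if and only if every closed chain of identifications has trivial
product. Closed chains are composed of three kinds: a step from $x$ to
$\tau x$ and back, a fixed point of $\tau$, and a cycle of the glueing graph.
Every invariant component is rational, so it contains a fixed point. The
conditions are therefore exactly (1)--(3).

If they hold, the quotient is a covering of $X$. Indeed, given $p\in X$, we
can renumber $\Phi$ near each of the finitely many preimages of $p$ so that
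all identifications over $p$ become the identity. The same is then true over a
neighbourhood of $p$.

So coverings of $X$ with fibre $\Phi$ correspond naturally to actions of the
presented group on $\Phi$. This property characterises $\pi_1(X)$.
\end{proof}

\begin{prop}\label{prop:pi1rational}
In cases $(P)$ and $(dP)$, the group $\pi_1(X)$ is as in
Table~\ref{tab:list}.
\end{prop}

\begin{proof}
The surface $\bar X$ is simply connected, because $S$ is rational and
$S\to\bar X$ has connected fibres. So Lemma~\ref{lem:presentation} applies,
and gives one generator for each exchanged pair of components.

In $(P_2)$ and $(P_3)$ the generator coming from $C$ is trivial. This follows
from (2) if $C$ is smooth, and from the loop at its singular point otherwise.
We write $\sim$ for the edges coming from $C$ in these two cases. All other
edges have label $g$, written $\to$, or label $h$, written $\Rightarrow$.
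\begin{center}\small
\begin{tabular}{llll}
\toprule
case & cycles & relators & $\pi_1(X)$\\
\midrule
$(P_1)$, $C$ smooth & $Q_1\to Q_2\to Q_3\to Q_4\to Q_1$ & $g^4$ & $\ZZ/4$\\[3pt]
$(P_1)$, $C=\ell_{12}+\ell_{34}$
 & $Q_1\to Q_2\to Q_3\Rightarrow Q_4\Rightarrow Q_1$ & $g^2h^2$ & $\ZZ/4$\\
 & $V\to\sigma V\Leftarrow V$ & $gh^{-1}$ & \\[3pt]
$(P_2)$ & $Q_3\to R\to Q_2\sim Q_4\leftarrow Q_1\sim Q_3$ & $g^2g^{-1}$ & $1$\\[3pt]
$(P_3)$ & $Q_3\to R\to Q_2\sim Q_1\to Q_4\sim Q_3$ & $g^3$ & $\ZZ/3$\\[3pt]
$X_{1.5}$ & $Q_3\to R\to Q_2\Rightarrow Q_3$ & $g^2h$ & $\ZZ/5$\\
 & $Q_1\Rightarrow V\Rightarrow Q_4\leftarrow Q_1$ & $h^2g^{-1}$ & \\[3pt]
$\dPI$ & $N_1\to P\to N_2\leftarrow N_1$ & $g^2g^{-1}$ & $1$\\[3pt]
$\dPII$ & $P_1\to P_2\to P_3\to P_1$ & $g^3$ & $\ZZ/3$\\
\bottomrule
\end{tabular}
\end{center}
By Propositions~\ref{prop:P} and \ref{prop:dP}, these are all the cases.
\end{proof}

\begin{prop}\label{prop:pi1E}
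If $X$ is of type $(E_m)$, then $\pi_1(X)\cong\ZZ/m$, whether or not $\bar D$
is irreducible.
\end{prop}

\begin{proof}
Since $\pi_1(S^2E)=\pi_1(E)$, van Kampen's theorem gives
$\pi_1(X)=\pi_1(D)*_{\pi_1(\bar D)}\pi_1(E)$; see \cite[Cor.~3.2]{FPR15b}.
Both factors are abelian quotients of $\pi_1(\bar D)$. Hence
\[ \pi_1(X)=H\big/\bigl(H_1(F_2,\ZZ)+H_1(F_3,\ZZ)\bigr), \]
an abelian group of order $F_2F_3=m\le5$.

If this group were $(\ZZ/2)^2$, then the two primitive sublattices
$H_1(F_k,\ZZ)$ would span the same plane in $H/2H$. The classes $[F_2]$ and
$[F_3]$ in $\bigwedge^2H$ would then agree modulo $2$. This contradicts
$\Theta F_2=2$ and $\Theta F_3=3$.
\end{proof}

\section{Conclusions}

\begin{thm}\label{thm:main}
Let $X$ be a non-classical Gorenstein stable Godeaux surface.
\begin{enumerate}
\item If $X$ is normal, then it has exactly one non-canonical singularity,
which is simple elliptic, and $X$ is of type $(R)$, $(B_1)$ or $(B_2)$.
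\item If $X$ is not normal, then it is $X_{1.5}$, or it is of type $(P_1)$,
$(P_2)$, $(P_3)$, $\dPI$, $\dPII$, or $(E_m)$ with $1\le m\le5$.
\item The group $\pi_1(X)$ and the torsion subgroup of $\operatorname{Pic}(X)$
are cyclic, of the order given in Table~\ref{tab:list}.
\end{enumerate}
Conversely, the constructions in Example~\ref{ex:B} and in
\S\S\ref{sec:P}--\ref{sec:dP} all give Gorenstein stable Godeaux surfaces.
\end{thm}

\begin{proof}
Part (1) follows from Propositions~\ref{prop:normal} and \ref{prop:B}. Part
(2) follows from Propositions~\ref{prop:pairs}, \ref{prop:P}, \ref{prop:E} and
\ref{prop:dP}. The fundamental groups are given by Theorem~\ref{thm:normal}
and Propositions~\ref{prop:pi1rational} and \ref{prop:pi1E}. By Kummer theory,
the torsion of $\operatorname{Pic}(X)$ is the character group of the finite
group $\pi_1(X)$.

The surfaces we constructed have $K^2=\chi=1$, and the computation of their
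fundamental groups used only the constructions. So $H^1(X,\CC)=0$.
Semi-log-canonical singularities are Du Bois \cite[Cor.~6.32]{Kol13}, so
$H^1(X,\CC)$ surjects onto $H^1(\OO_X)$. Hence $q(X)=p_g(X)=0$.
\end{proof}

Type $(R)$ occurs with both orders $4$ and $5$; references to examples are
given in \cite[\S2.2]{FPR18}. Together with the classical results
\cite{Miy76,Rei78,CU16}, the theorem recovers \cite[Cor.~4.2]{FPR18}.

\begin{cor}
The algebraic fundamental group of any Gorenstein stable Godeaux surface is
cyclic of order at most $5$. It equals the topological fundamental group if
the surface is non-classical or if this order is at least $3$.
\end{cor}

\begin{rem}\label{rem:corrections}
We explain the two corrections to \cite{FPR18}.

In \cite[\S3.5]{FPR18}, the two rational components of $\bar D$ in case $(dP)$
are taken to be anticanonical. This overlooks \eqref{eq:dPII}, which is easy
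to check by hand. The glued surface has normal crossings, with one triple
point, and $K_X$ pulls back to $-K_{\bar X}$. The curve $D$ is $\PP^1$ with
three points identified, so $\chi(X)=1+1-1=1$. Three copies of $\bar X$, with
$C_1$ in each glued by $\tau$ to $C_2$ in the next, form a connected \'etale
triple cover of $X$.

In \cite[\S3.4]{FPR18}, the calculation for reducible $\bar D\subset S^2E$
sets the loops $\gamma$ of the second component equal to $1$. In the notation
of Example~\ref{ex:reducible}, the amalgamated product imposes only
$\gamma=\psi\gamma$. The result is $\ZZ[\psi]/(\psi-1)\cong\ZZ/m$, in
agreement with Proposition~\ref{prop:pi1E}.
\end{rem}

\begin{rem}
The table in \cite{FPR18} also records smoothability results quoted from
\cite{FR16,Rol16}. They are not part of the classification, and we neither use
nor reprove them. We note two consequences of Theorem~\ref{thm:main} in this
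direction.

The total space of a smoothing of $X$ over a small disc retracts to $X$, so
the universal cover of $X$ extends to it. The nearby fibres of this cover are
connected, by semicontinuity of $h^0(\OO)$. Hence $\pi_1(X_t)$ surjects onto
$\pi_1(X)$. In particular, as observed in \cite[\S4]{FPR18}, a normal
non-classical $X$ is never a limit of Godeaux surfaces with torsion of order
at most $2$.

Likewise, a smoothing of a surface of type $\dPII$ has torsion $\ZZ/3$. The
classical surfaces with this torsion form a family of dimension $8$
\cite{Rei78}, whose boundary has dimension at most $7$. Del Pezzo surfaces of
degree $1$ have $8$ moduli, so the general surface of type $\dPII$ is not
smoothable. This family is thus also an exception to \cite[Thm.~A]{FR16}, as
stated in the arXiv version.
\end{rem}

\end{document}
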